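\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cmp}{\mathbin{;}}
\newcommand{\cnv}{^{\smile}}

\title{Correspondence as a Simulation Tool:\\ Second-Order Logic in Intuitionistic Kripke Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

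\begin{document}
\maketitle

\begin{abstract}
This paper determines how complex the Kripke semantics of intermediate logics is, and how large their frames may have to be.

For modal logics, the answers are due to Thomason, who reduced second-order logic to frame consequence, and to Kracht, who characterized the sizes of frames needed by Kripke complete logics. The question about sizes was originally asked by Kuznetsov for intermediate logics, to which the modal constructions do not apply.

We translate all normal polymodal logics into intermediate logics. The translation preserves and reflects derivability, as well as consequence over frames of size at most $\kappa$, for every infinite $\kappa$.

It follows that intuitionistic frame consequence is many-one equivalent to validity in full second-order logic, even for one fixed premise. We also answer Kuznetsov's question. The least bound on the size of frames which suffices for all Kripke complete intermediate logics is the L\"owenheim number of countable second-order theories.
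\end{abstract}

\tableofcontents

\section{Introduction}

This paper measures the strength of Kripke semantics for intermediate logics.

\paragraph{Frame consequence.}
Write $\Sigma\models\varphi$ if $\varphi$ is valid in every Kripke frame which validates $\Sigma$. Thomason \cite{Tho75} showed that, for modal formulas, this relation is as complex as second-order validity. For intuitionistic formulas, Shehtman \cite{She77} showed that it differs from derivability, and Litak \cite{Lit02} found continuum many logics witnessing this. Second-order complexity is known to arise when propositional quantifiers are added to the intuitionistic language \cite{Kre97}; see also \cite{Skv97}. For the ordinary language, the complexity of frame consequence has, to our knowledge, remained undetermined.

\paragraph{Kuznetsov's question on the size of frames.}
Hosoi and Ono \cite{HO73} asked whether countable frames suffice for every Kripke complete intermediate logic, and Shehtman \cite{She83} showed that they do not. Kuznetsov then asked for the least cardinal which does suffice. The question is reported as unsolved by Kracht \cite{Kra99}, who calls the least cardinal which suffices for a given logic its \emph{Kuznetsov index}. Thomason had reached the index $\beth_{\omega+\omega}$ with tense logics, and Chagrov had reached $\beth_\omega$ with an extension of $\mathbf{K4}$ (cf.\ \cite{CZ97,Kra99}). Kracht characterized the indices of arbitrary modal logics in terms of $\Pi^1_1$ theories.

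\paragraph{Persistence and transitivity.}
The modal arguments compare an arbitrary set with its image under a relation, and they move back and forth along that relation. An intuitionistic formula can only look upwards in a partial order, and its variables denote upsets. One can unfold a modal frame into a poset with infinitely many layers, each a copy of the frame. However, a variable then carries an arbitrary set on one layer only, whereas a modal axiom needs the same set on several layers.

\paragraph{Unified correspondence, rules and axioms.}
The main idea of Greco, Ma, Palmigiano, Tzimoulis and Zhao \cite{GMPTZ} is that Ackermann's lemma can be run in both directions. Fresh variables, tied by side conditions, turn an axiom into a rule. Eliminating variables by substitution turns the rule into an axiom again, now of a prescribed shape. We use a substitution, which resembles this round trip, to move all variable occurrences of a modal axiom to a single layer. The substitution involves an auxiliary modality. We control it by axioms whose first-order meaning is found by substituting nominals for variables, as is done in \cite{GMPTZ} for primitive inequalities.

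\paragraph{Contributions.}
We give a computable translation of polymodal logics into intermediate logics which preserves and reflects derivability and frame consequence, and respects infinite bounds on the size of frames (Theorem \ref{thm:sim}). It has two main applications. Firstly, there is an intuitionistic formula whose set of frame consequences is many-one equivalent to the set of valid second-order sentences (Theorem \ref{thm:complexity}). Secondly, the infinite Kuznetsov indices of intermediate logics are exactly the infinite cardinals which occur as the least size of a model of a countable $\Pi^1_1$ theory (Theorem \ref{thm:spectrum}). This answers Kuznetsov's question (Corollary \ref{cor:kuz}). Both results also hold for the normal extensions of $\mathbf{S4}$.

\paragraph{Structure of the paper.}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:uniform}, modal axioms are brought into uniform shape. Section \ref{sec:strata} introduces the intuitionistic translation and the posets on which it is meant to be read. Section \ref{sec:sim} proves the simulation theorem, and Section \ref{sec:app} derives the two applications. Section \ref{sec:comparison} compares the construction with earlier ones, and Section \ref{sec:conclusion} concludes. Appendix \ref{app} proves the purely modal fact needed for Theorem \ref{thm:spectrum}.

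\section{Preliminaries on frames and correspondence}\label{sec:prelim}

This section recalls what we need from modal and intuitionistic semantics. Details can be found in \cite{BdRV,CZ97}.

\subsection{Syntax and semantics}

The \emph{$k$-modal formulas} are built from variables $p_0,p_1,\ldots$ with $\bot$, $\to$ and $\Box_1,\ldots,\Box_k$. The other connectives are abbreviations, and $p$ stands for $p_0$. A formula is \emph{closed} if it contains no variables. A \emph{general frame} is a tuple $\F=(W,R_1,\ldots,R_k,A)$, where $W\neq\varnothing$ and $A$ is a Boolean algebra of subsets of $W$ closed under each map $Z\mapsto R_i^{-1}[Z]$. Valuations take values in $A$. A \emph{Kripke frame} is a general frame with $A=\mathcal P(W)$. Composition of relations, read from left to right, is written $R\cmp S$.

We write $\Sigma\vdash\varphi$ if $\varphi$ belongs to the least normal modal logic containing $\Sigma$. This holds iff $\varphi$ is valid in every general frame validating $\Sigma$. Generated subframes and bounded morphic images preserve validity, and bounded morphisms preserve and reflect the truth of closed formulas. In any derivation, substitutions can be moved up to the axioms, and the remaining variables can be replaced by $\bot$. This gives the following.

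\begin{fact}\label{fact:closed}
If $\varphi$ is closed and $\Sigma\vdash\varphi$, then $\varphi$ is true throughout any Kripke frame in which all closed substitution instances of members of $\Sigma$ are true at every point.
\end{fact}

An \emph{intuitionistic frame} is a nonempty poset. Valuations $V$ assign upsets to variables, and are extended to all formulas by the Heyting operations, where $Y\to Z$ is the complement of $\dn(Y\setminus Z)$. We write $u\Vdash\xi$ for $u\in V(\xi)$. For intuitionistic formulas, $\Gamma\vdash\xi$ means that $\xi$ is derivable in $\mathbf{IPC}$ from substitution instances of members of $\Gamma$.

In either language, $\Log(\F)$ is the set of formulas valid in $\F$. The relation $\models$ is consequence over all Kripke frames, as in the introduction, and $\models_\kappa$ is consequence over the Kripke frames of size at most $\kappa$.

\begin{definition}[cf.\ \cite{Kra99}]
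The \emph{Kuznetsov index} of a Kripke complete logic $L$ is the least cardinal $\kappa$ such that each formula outside $L$ is refuted in a Kripke frame for $L$ of size at most $\kappa$.
\end{definition}

Second-order logic always has its full semantics. A sentence is $\Pi^1_1$ if it consists of universal relation quantifiers followed by a first-order formula.

\subsection{Primitive axioms and nominals}

Let $s$ be built from $p$ with $\vee$ and diamonds. In a Kripke frame, define $R_s$ by $R_p:=\Id$, $R_{s\vee t}:=R_s\cup R_t$ and $R_{\Diamond_i s}:=R_i\cmp R_s$. The next lemma is an elementary case of the equivalence between primitive inequalities and their instances with nominals (cf.\ \cite{Kra96} and \cite[Section 5.2]{GMPTZ}).

\begin{lemma}\label{lem:primitive}
For $s$ and $t$ as above, a Kripke frame validates $s\leftrightarrow t$ iff $R_s=R_t$.
\end{lemma}
\begin{proof}
The value of $s$ under $V$ is $R_s^{-1}[V(p)]$. This gives one direction. For the other, let $V(p)$ range over singletons.
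\end{proof}

\section{Uniform axioms and closed consequences}\label{sec:uniform}

This section is purely modal. It puts premises and conclusions into the shapes which can be translated into the intuitionistic language.

\subsection{Uniform axioms via rules: the strategy}

We begin with an example.

\paragraph{The transitivity axiom.}
In $\Diamond_1\Diamond_1p\to\Diamond_1p$, the variable occurs at depths $2$ and $1$. In a layered frame, these occurrences are evaluated on different layers. Give each its own variable, and add a modality $\Box_0$ which is meant to copy a set from one layer to the previous one. The axiom becomes the rule
\[
p_1=\Box_0p_2\quad\Longrightarrow\quad \Diamond_1\Diamond_1p_2\leq\Diamond_1p_1 .
\]
The side condition is solved for $p_1$, so $p_1$ can be eliminated by substitution. This gives the axiom $\Diamond_1\Diamond_1p_2\to\Diamond_1\Box_0p_2$, in which both occurrences have depth $2$. If $\Box_0$ is interpreted by the identity, this is the original axiom. The identity is not available between distinct layers. We can, however, make $\Box_0$ describe an endomorphism, and an endomorphism becomes the identity in a quotient.

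\begin{definition}\label{def:uniform}
The \emph{depth} of an occurrence of a variable is the number of boxes in whose scope it lies. A formula in $\Box_0,\ldots,\Box_k$ is \emph{uniform of degree $D$} if all its variable occurrences have depth $D$.\footnote{The notion is essentially that of Fine \cite{Fin75}. No restriction is placed here on the occurrences of $\bot$, so every closed formula is uniform.} For a $k$-modal formula $\theta$ of modal depth $D$, let $\theta^\circ$ result from replacing each occurrence of a variable $p_j$ at depth $d$ by $\Box_0^{D-d}p_j$. For a set $\Sigma$ of $k$-modal formulas, let
\[
\Sigma^\circ:=\{\Diamond_0p\leftrightarrow\Box_0p\}\ \cup\ \{\Diamond_0\Diamond_ip\leftrightarrow\Diamond_i\Diamond_0p\mid 1\leq i\leq k\}\ \cup\ \{\theta^\circ\mid\theta\in\Sigma\}.
\]
\end{definition}

Every member of $\Sigma^\circ$ is uniform.

\begin{prop}\label{prop:uniform}
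Let $\Sigma\cup\{\varphi\}$ consist of $k$-modal formulas, with $\varphi$ closed.
\begin{enumerate}
\item If a general frame validates $\Sigma$, then its expansion with $R_0:=\Id$ validates $\Sigma^\circ$.
\item If a Kripke frame $\X=(X,S_0,\ldots,S_k)$ validates $\Sigma^\circ$ and refutes $\varphi$, then some Kripke frame of size at most $|X|$ validates $\Sigma$ and refutes $\varphi$.
\item If $\Sigma\vdash\varphi$, then $\Sigma^\circ\vdash\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
Item 1 is immediate.

For item 2, the axiom $\Diamond_0p\leftrightarrow\Box_0p$ makes $S_0$ the graph of a total function $h$. By Lemma \ref{lem:primitive}, $S_0\cmp S_i=S_i\cmp S_0$. That is,
\[
S_i[h(x)]=h[S_i[x]]\qquad\text{for all }x\in X\text{ and }0\leq i\leq k,
\]
the case $i=0$ being trivial. Let $\approx$ be the least equivalence relation such that $x\approx h(x)$ for all $x$, and let $\bar x$ be the class of $x$. By the displayed equation, the set $\{\bar u\mid x\,S_i\,u\}$ does not change when $x$ is replaced by $h(x)$. Hence it depends only on $\bar x$, and we can take it as the set of $R_i$-successors of $\bar x$. Then $x\mapsto\bar x$ is a bounded morphism of $\X$ onto $(X/{\approx},R_0,\ldots,R_k)$. So the latter frame validates $\Sigma^\circ$ and refutes $\varphi$. In it $R_0=\Id$, so each $\theta^\circ$ is equivalent to $\theta$. Dropping $R_0$ gives the required frame.

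For item 3, we first show that $\Sigma^\circ\vdash\eta\leftrightarrow\Box_0\eta$ for every closed $k$-modal $\eta$. Indeed, $\Box_0$ provably commutes with $\bot$ and $\to$ by the first axiom of $\Sigma^\circ$, and with each $\Box_i$ by the next $k$ axioms. The claim follows by induction on $\eta$. Hence each closed $k$-modal instance of a formula $\theta\in\Sigma$ is provably equivalent to the same instance of $\theta^\circ$, and so is derivable from $\Sigma^\circ$. As noted before Fact \ref{fact:closed}, these instances suffice to derive $\varphi$.
\end{proof}

\subsection{Closing the conclusion}

The restriction to closed conclusions can be removed at the price of two modalities. For a $k$-modal formula $\varphi$, let $\varphi^c$ be the closed $(k+2)$-modal formula obtained by substituting $\Diamond_{k+1}^{\,j}\Diamond_{k+2}\top$ for each $p_j$.

\begin{lemma}\label{lem:closing}
Let $\Sigma\cup\{\varphi\}$ consist of $k$-modal formulas, and let $\kappa$ be infinite. Then $\Sigma\vdash\varphi$ iff $\Sigma\vdash\varphi^c$, and $\Sigma\models_\kappa\varphi$ iff $\Sigma\models_\kappa\varphi^c$. Here the statements about $\varphi^c$ are read in the $(k+2)$-modal language.
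\end{lemma}
\begin{proof}
Both implications from left to right hold because $\varphi^c$ is a substitution instance of $\varphi$. Conversely, let $\F=(W,R_1,\ldots,R_k,A)$ validate $\Sigma$, and let $\varphi$ fail at $w$ under $V$. Form the disjoint union of $\omega$ copies of $\F$, on the set $\omega\times W$, and admit those sets all of whose sections lie in $A$. Add the relations
\[
R_{k+1}:=\{((j,v),(j+1,v))\mid j\in\omega,\ v\in W\},\qquad R_{k+2}:=\{((j,v),(j,v))\mid v\in V(p_j)\}.
\]
The result is a general frame which validates $\Sigma$. In it, $\Diamond_{k+1}^{\,j}\Diamond_{k+2}\top$ holds at $(0,v)$ iff $v\in V(p_j)$. So $\varphi^c$ fails at $(0,w)$. If $\F$ is a Kripke frame of size at most $\kappa$, then so is the new frame.
\end{proof}

\section{Stratified models}\label{sec:strata}

We now define layers in the intuitionistic language, and translate modal formulas into statements about them. Fix $k$, and put
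\[
N:=2k+2,\qquad e:=3N-1 .
\]

\subsection{Language and translation}

Let $q,y,z$ be variables distinct from the $p_j$. Let $\sigma$ be the substitution which sends $y$ to $y\vee z$, sends $z$ to $z\to y$, and fixes all other variables. Define
\begin{align*}
\chi&:=\neg q\vee\Bigl(\neg q\to\bigl((y\to z)\vee(z\to y)\vee((z\to y)\to(y\vee z))\bigr)\Bigr),\\
\beta&:=(\neg q\to z)\to\bigl((\neg q\to y)\vee\neg q\bigr),\\
\gamma_m&:=\sigma^m\bigl(\chi\vee\beta\vee\sigma(\beta)\bigr),\\
[m]\xi&:=\gamma_m\to(\gamma_{m+1}\vee\xi).
\end{align*}
The particular shapes of $\chi$ and $\beta$ matter only in Lemma \ref{lem:rigid}.

In a model $(G,\leq,V)$, the \emph{$m$-th stratum} is $G_m:=V(\gamma_m)\setminus V(\gamma_{m+1})$. It depends only on the values of $q,y,z$. Clearly,
\begin{equation}\label{eq:box}
u\Vdash[m]\xi\quad\text{iff}\quad v\Vdash\xi\text{ for every }v\in G_m\text{ with }u\leq v.
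\end{equation}

\begin{definition}
A model is \emph{stratified} if, for all $m$, we have $V(\gamma_{m+1})\subseteq V(\gamma_m)$ and $G_m$ is an antichain. Its \emph{derived frame} is $\X=(X,S_0,\ldots,S_k)$, where $X$ is the union of the disjoint sets $X_n:=G_{ne}$, and
\[
x\,S_i\,x'\quad\text{iff}\quad x\in X_n,\ x'\in X_{n+1}\text{ and }x\leq u\leq x',\ \text{ for some }n\text{ and some }u\in G_{ne+N+i}.
\]
The \emph{derived valuation} sends $p_j$ to $V(p_j)\cap X$.
\end{definition}

\begin{definition}
For $n\in\omega$, formulas in $\Box_0,\ldots,\Box_k$ are translated by
\begin{align*}
\tau_n(p_j)&:=p_j, & \tau_n(\theta\to\eta)&:=\tau_n(\theta)\to(\gamma_{ne+1}\vee\tau_n(\eta)),\\
\tau_n(\bot)&:=\bot, & \tau_n(\Box_i\theta)&:=[ne+N+i]\,[(n+1)e]\,\tau_{n+1}(\theta).
\end{align*}
\end{definition}

Since $\sigma(\gamma_m)=\gamma_{m+1}$, we have $\tau_n(\theta)=\sigma^{ne}(\tau_0(\theta))$.

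\begin{lemma}\label{lem:truth}
In a stratified model, let $x\in X_n$.
\begin{enumerate}
\item $x\Vdash\tau_n(\theta)$ iff $\theta$ is true at $x$ in $\X$ under the derived valuation.
\item If $\theta$ is uniform of degree $D$, then its truth at $x$ under an arbitrary valuation on $\X$ depends only on the restriction of that valuation to $X_{n+D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is proved by induction on $\theta$, for all $n$ at once. The atomic cases are trivial, and the case of $\Box_i$ follows by applying \eqref{eq:box} twice. For implication, note that $x\nVdash\gamma_{ne+1}$. Every $v>x$ forces $\gamma_{ne}$ and lies outside the antichain $G_{ne}$, so it forces $\gamma_{ne+1}$. Hence $x\Vdash\tau_n(\theta\to\eta)$ iff $x\nVdash\tau_n(\theta)$ or $x\Vdash\tau_n(\eta)$.

Item 2 holds because every path of length $D$ from $x$ in $\X$ ends in $X_{n+D}$.
\end{proof}

\subsection{The poset associated with a modal frame}

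The posets below follow the pattern of the frame of Fine \cite{Fin74} and Shehtman \cite{She77}: a descending ladder names the points of an antichain, and these in turn name the steps of an ascending sequence.

The \emph{ladder} is the poset $\Lambda=\{\ell_*\}\cup\{\ell_n\mid n\in\omega\}$ in which $\ell_*$ is the greatest element and $\ell_n<\ell_m$ iff $n\geq m+2$. It is the Rieger--Nishimura ladder with a top added. Put
\[
J_n:=\{\ell_*\}\cup\{\ell_m\mid m\leq n\},\qquad K_n:=\up\ell_n=\{\ell_*,\ell_n\}\cup\{\ell_m\mid m\leq n-2\}.
\]
An infinite upset of $\Lambda$ is all of $\Lambda$, and an upset in which the largest index is $n$ is $J_n$ or $K_n$. The only other upsets are $\varnothing$ and $\{\ell_*\}$. Moreover,
\begin{equation}\label{eq:ladder}
\Lambda\setminus\dn\ell_n=K_{n+1}.
\end{equation}

\begin{definition}\label{def:poset}
Let $\F=(W,R_1,\ldots,R_k,A)$ be a general frame. For $j\geq1$, put
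\[
Q_j:=\begin{cases}
\varnothing&\text{if }j<N,\\
R_i&\text{if }j=N+i\text{ with }1\leq i\leq k,\\
\Id&\text{if }j=N\text{ or }N+k<j<2N,\\
W\times W&\text{if }j\geq2N.
\end{cases}
\]
The set $\PP(\F)$ consists of $\Lambda$, a point $b$, points $a_n$ for $n\in\omega$, and the \emph{body} $\omega\times W$. Its strict order consists of that of $\Lambda$ and the following pairs:
\begin{enumerate}
\item $a_n<u$ for $u\in K_{n+1}\cup\{b\}$;
\item $(m,w)<u$ for $u\in\Lambda\cup\{b\}\cup\{a_n\mid n>m\}$;
\item $(m,w)<(m+j,v)$ whenever $j\geq1$ and $w\,Q_j\,v$.
\end{enumerate}
Let $\HH(\F)$ be the set of upsets $U$ of $\PP(\F)$ whose sections $U_m:=\{w\mid(m,w)\in U\}$ all lie in $A$.
\end{definition}

\begin{lemma}
$\PP(\F)$ is a poset of size $\max(|W|,\aleph_0)$, and $\HH(\F)$ is a Heyting subalgebra of its algebra of upsets. If $\F$ is a Kripke frame, then $\HH(\F)$ contains every upset.
\end{lemma}
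\begin{proof}
A step of type 3 has $j\geq N$. Two consecutive such steps have total length at least $2N$, so they compose to a step of type 3. The other cases of transitivity, and irreflexivity, are immediate.

The set $\HH(\F)$ is clearly a bounded sublattice. Let $U,U'\in\HH(\F)$ and $Z:=U\setminus U'$. A point outside $\{m,\ldots,m+2N-1\}\times W$ lies above all points of $\{m\}\times W$ or above none. So the $m$-th section of $\dn Z$ is either $W$ or
\[
Z_m\cup\bigcup_{1\leq j<2N}Q_j^{-1}[Z_{m+j}],
\]
and in both cases it lies in $A$. Hence $U\to U'\in\HH(\F)$. The remaining claims are clear.
\end{proof}

An axiom must be true under every valuation, so we need to know all the values which the formulas $\gamma_m$ can take. Call a valuation $V$ on $\PP(\F)$ \emph{$s$-standard} if
\[
V(\neg q)=\Lambda,\qquad V(y)\cap\Lambda=J_s,\qquad V(z)\cap\Lambda=K_{s+1}.
\]

\begin{lemma}\label{lem:rigid}
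Let $V$ be a valuation on $\PP(\F)$.
\begin{enumerate}
\item If $V$ is not $s$-standard for any $s\in\omega$, then $\gamma_0$ is true everywhere.
\item If $V$ is $s$-standard, then $\gamma_m$ fails exactly at the points $(j,w)$ with $j<s+m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Lambda$ is an upset, intersection with $\Lambda$ is a Heyting homomorphism onto the upsets of $\Lambda$. Write $Y:=V(y)\cap\Lambda$ and $Z:=V(z)\cap\Lambda$. Implications between these sets are computed in $\Lambda$.

For item 1, suppose that $\chi$ fails somewhere; we show that $V$ is standard. Every point lies below one of the two maximal points $\ell_*$ and $b$. The points not below $b$ are those of $\Lambda$, and the only point not below $\ell_*$ is $b$. So $V(\neg q)$ is one of $\varnothing$, $\{b\}$, $\Lambda$ and $\PP(\F)$. Failure of the first disjunct of $\chi$ excludes the last case. By failure of the second disjunct, some point of $V(\neg q)$ refutes $(y\to z)\vee(z\to y)$, and such a point is not maximal. Hence $V(\neg q)=\Lambda$. Failure of the second disjunct now gives
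\[
Y\nsubseteq Z,\qquad Z\nsubseteq Y,\qquad (Z\to Y)\nsubseteq Y\cup Z.
\]
The upsets $\varnothing$, $\{\ell_*\}$ and $\Lambda$ are comparable with all others. Also $K_n\subseteq J_n\subseteq J_{n+1}$, and $J_n\subseteq K_m$ for $m\geq n+2$. So, for some $n$, one of $Y,Z$ is $K_{n+1}$ and the other is $J_n$ or $K_n$.
\begin{itemize}
\item If $Y=K_{n+1}$, then $\ell_n\in Z\setminus Y$. By \eqref{eq:ladder}, $(Z\to Y)\subseteq K_{n+1}=Y$, a contradiction.
\item If $Z=K_{n+1}$ and $Y=K_n\neq J_n$, then $n\geq1$ and $\ell_{n-1}\in Z\setminus Y$. By \eqref{eq:ladder}, $(Z\to Y)\subseteq K_n=Y$, a contradiction.
\end{itemize}
Therefore $Y=J_n$ and $Z=K_{n+1}$.

For item 2, we have $Y\cup Z=J_{s+1}$ and $Z\setminus Y=\{\ell_{s+1}\}$, so $Z\to Y=K_{s+2}$. Thus $V\circ\sigma$ is $(s+1)$-standard, and it suffices to treat $m=0$.

The points $\ell_s$, $\ell_{s+1}$ and $\ell_{s+2}$ refute $y\to z$, $z\to y$ and $(z\to y)\to(y\vee z)$ respectively. So $\ell_{s+4}$ refutes all three, while forcing $\neg q$. Every point of the body lies below $\ell_{s+4}$ and outside $\Lambda$, and hence refutes $\chi$.

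A point $u$ forces the antecedent of $\beta$ and refutes its consequent iff
\[
\up u\cap\Lambda\subseteq K_{s+1},\qquad \up u\cap\Lambda\nsubseteq J_s,\qquad u\notin\Lambda.
\]
The first two conditions say that $\up u\cap\Lambda=K_{s+1}$, so the only such point is $a_s$. Thus $\beta$ fails exactly on $\dn a_s$, and likewise $\sigma(\beta)$ fails exactly on $\dn a_{s+1}$. The intersection of these sets is $\{(j,w)\mid j<s\}$. It lies in the body, where $\chi$ fails as well.
\end{proof}

\section{Modal axioms and intuitionistic axioms}\label{sec:sim}

We can now define the simulation. Its two directions are proved in the two subsections which follow.

\begin{definition}
For a uniform formula $\theta$, let $\theta^*:=\gamma_0\vee[0]\tau_0(\theta)$. For a set $\Sigma$ of $k$-modal formulas, let
\[
\Sigma^\sharp:=\bigl\{\gamma_1\to\gamma_0,\quad\gamma_0\vee[0]\bigl(p\vee(p\to\gamma_1)\bigr)\bigr\}\ \cup\ \{\theta^*\mid\theta\in\Sigma^\circ\}.
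\]
\end{definition}

If $\Sigma$ is finite, then $\Sigma^\sharp$ is finite and computable from $\Sigma$.

\subsection{From modal frames to posets}

\begin{prop}\label{prop:forth}
If a general frame $\F$ validates $\Sigma$, then $\HH(\F)$ validates $\Sigma^\sharp$. If $\F$ refutes a closed $k$-modal formula $\varphi$, then $\HH(\F)$ refutes $\varphi^*$.
\end{prop}
\begin{proof}
Let $V$ take values in $\HH(\F)$. If $V$ is not standard, then $\gamma_0$ is true everywhere by Lemma \ref{lem:rigid}, and hence so is every member of $\Sigma^\sharp$.

Let $V$ be $s$-standard. By Lemma \ref{lem:rigid}, the model is stratified, with $G_m=\{s+m\}\times W$. In particular, $\gamma_1\to\gamma_0$ is true everywhere. If $u\in G_0$, then every $v>u$ forces $\gamma_1$, so $u\Vdash p\vee(p\to\gamma_1)$. By \eqref{eq:box}, the second axiom is true everywhere.

Next we compute the derived frame. Put $R_0:=\Id$. For $0\leq i\leq k$, we have $Q_{N+i}=R_i$. Also $e-(N+i)=2N-1-i$ lies strictly between $N+k$ and $2N$, so $Q_{e-(N+i)}=\Id$. Hence
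\[
(s+ne,w)\ S_i\ (s+(n+1)e,v)\quad\text{iff}\quad w\,R_i\,v .
\]
So the projection $\pi\colon X\to W$ is a bounded morphism onto $(W,R_0,\ldots,R_k)$.

Let $\theta\in\Sigma^\circ$ have degree $D$. Let $U(p_j)\in A$ be the section of $V(p_j)$ at $s+De$. By Proposition \ref{prop:uniform}(1), $\theta$ is true throughout $W$ under $U$. So it is true throughout $\X$ under the valuation $p_j\mapsto\pi^{-1}[U(p_j)]$. This valuation agrees with the derived one on $X_D$. By both items of Lemma \ref{lem:truth}, every point of $X_0=G_0$ forces $\tau_0(\theta)$. Hence $\theta^*$ is true everywhere.

Finally, let the closed formula $\varphi$ fail at $w$. Take $s:=2N$, and put $V(q):=\{b\}$, $V(y):=J_s$ and $V(z):=K_{s+1}$. These sets lie in $\HH(\F)$, and $V$ is $s$-standard. Since $\pi$ is a bounded morphism, Lemma \ref{lem:truth}(1) gives $(s,w)\nVdash\tau_0(\varphi)$. The point $(0,w)$ refutes $\gamma_0$ and lies below $(s,w)\in G_0$. So it refutes $\varphi^*$.
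\end{proof}

\subsection{From posets to modal frames}

An arbitrary frame for $\Sigma^\sharp$ need not resemble $\PP(\F)$. The next proof uses only its strata.

\begin{prop}\label{prop:back}
Let $\varphi$ be a closed $k$-modal formula.
\begin{enumerate}
\item If a poset $G$ validates $\Sigma^\sharp$ and refutes $\varphi^*$, then some Kripke frame of size at most $|G|$ validates $\Sigma$ and refutes $\varphi$.
\item If $\Sigma^\sharp\nvdash\varphi^*$, then $\Sigma\nvdash\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
Applying powers of $\sigma$ to $\Sigma^\sharp$ gives the following formulas, for all $m,n\in\omega$ and $\theta\in\Sigma^\circ$:
\begin{gather}
\gamma_{m+1}\to\gamma_m,\label{eq:chain}\\
\gamma_m\vee[m]\bigl(p\vee(p\to\gamma_{m+1})\bigr),\label{eq:anti}\\
\gamma_{ne}\vee[ne]\tau_n(\theta).\label{eq:axioms}
\end{gather}

For item 1, let $r\nVdash\varphi^*$ under $V$. Passing to a generated subframe, we may assume that $G=\up r$. By \eqref{eq:chain}, the sets $V(\gamma_m)$ decrease. Since $r\nVdash\gamma_0$, the root refutes every $\gamma_m$. So it forces the right disjuncts of \eqref{eq:anti} and \eqref{eq:axioms} under every valuation which agrees with $V$ on $q,y,z$.

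Suppose that $u<v$ both lie in $G_m$. Give $p$ the least value which makes it true at $v$, namely $\up v$. Then $u$ refutes both $p$ and $p\to\gamma_{m+1}$, contrary to \eqref{eq:anti}. So the model is stratified. Let $\X$ be its derived frame. Since $r\nVdash[0]\tau_0(\varphi)$, the set $X_0$ contains a point at which $\varphi$ fails, by Lemma \ref{lem:truth}(1).

We claim that $\X$ validates $\Sigma^\circ$. Let $\theta\in\Sigma^\circ$ have degree $D$, let $x\in X_n$, and let $U$ be any valuation on $\X$. Let $V'$ agree with $V$ on $q,y,z$, and put
\[
V'(p_j):=\up\bigl(U(p_j)\cap X_{n+D}\bigr).
\]
Since $X_{n+D}$ is an antichain, the valuation derived from $V'$ agrees with $U$ on $X_{n+D}$. By \eqref{eq:axioms}, $x$ forces $\tau_n(\theta)$ under $V'$. By Lemma \ref{lem:truth}, $\theta$ is true at $x$ under $U$. This proves the claim, and item 1 follows by Proposition \ref{prop:uniform}(2).

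For item 2, take the canonical model of the logic axiomatized by $\Sigma^\sharp$, whose points are its prime theories ordered by inclusion. Restrict it to $\up r$, where $r$ omits $\varphi^*$. All substitution instances of \eqref{eq:chain}--\eqref{eq:axioms} are true in this model. As before, the sets $V(\gamma_m)$ decrease and $r$ refutes every $\gamma_m$. If $u<v$ were both in $G_m$, then substituting a formula of $v\setminus u$ for $p$ in \eqref{eq:anti} would give a formula false at $r$. So the model is stratified, and its derived frame $\X$ refutes $\varphi$.

Let $\theta\in\Sigma^\circ$ have degree $D$, and let $\theta'$ be obtained from $\theta$ by substituting closed formulas $\eta_j$ for the $p_j$. By uniformity, $\tau_n(\theta')$ is obtained from $\tau_n(\theta)$ by substituting $\tau_{n+D}(\eta_j)$ for $p_j$. By the corresponding instance of \eqref{eq:axioms} and Lemma \ref{lem:truth}(1), $\theta'$ is true throughout $X_n$, for every $n$. Fact \ref{fact:closed} gives $\Sigma^\circ\nvdash\varphi$, and Proposition \ref{prop:uniform}(3) gives $\Sigma\nvdash\varphi$.
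\end{proof}

\subsection{The simulation theorem}

\begin{thm}\label{thm:sim}
Let $\Sigma\cup\{\varphi\}$ be any set of $k$-modal formulas, and form $\Sigma^\sharp$ and $(\varphi^c)^*$ with $k+2$ in place of $k$. Then:
\begin{enumerate}
\item $\Sigma\vdash\varphi$ iff $\Sigma^\sharp\vdash(\varphi^c)^*$;
\item $\Sigma\models_\kappa\varphi$ iff $\Sigma^\sharp\models_\kappa(\varphi^c)^*$, for every infinite cardinal $\kappa$;
\item $\Sigma\models\varphi$ iff $\Sigma^\sharp\models(\varphi^c)^*$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:closing}, we may replace $\varphi$ by $\varphi^c$ on the left-hand sides of items 1 and 2. The implications from left to right are then given by Proposition \ref{prop:back}. The converse implications are given by Proposition \ref{prop:forth}, applied to a general frame for item 1 and to a Kripke frame for item 2. Item 3 follows from item 2 by letting $\kappa$ vary.
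\end{proof}

\section{Intuitionistic frames are as complex as second-order logic}\label{sec:app}

This section applies the simulation to the two questions of the introduction.

\subsection{The complexity of frame consequence}

We use the following theorem; see also the account in \cite[Section 1]{HL19}.

\begin{thm}[Thomason \cite{Tho75}]\label{thm:thomason}
There are a $1$-modal formula $\delta$ and a computable map $t$, from monadic second-order sentences in one binary relation symbol to $1$-modal formulas, such that $\Theta$ is valid iff $\delta\models t(\Theta)$.
\end{thm}

It is well known that full second-order validity is many-one reducible to the validity of such sentences.\footnote{One monadic sentence characterizes, up to isomorphism, the structures $(V_\lambda,\in)$ with $\lambda$ a limit ordinal. A second-order sentence $\Theta$ is valid iff all of these satisfy the first-order statement that every structure is a model of $\Theta$.}

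\begin{thm}\label{thm:complexity}
There is an intuitionistic formula $\alpha$ such that $\{\xi\mid\alpha\models\xi\}$ is many-one equivalent to the set of valid second-order sentences. The same is therefore true of the relation $\models$ between intuitionistic formulas.
\end{thm}
\begin{proof}
Let $\alpha$ be the conjunction of the finite set $\{\delta\}^\sharp$, formed with three modalities. By Theorems \ref{thm:thomason} and \ref{thm:sim}, $\Theta$ is valid iff $\alpha\models(t(\Theta)^c)^*$. Conversely, the standard translation turns any statement $\alpha'\models\xi$ effectively into the validity of a second-order sentence.
\end{proof}

\begin{remark}
In particular, the logic of the frames for $\alpha$ lies outside the analytical hierarchy. No sound effective calculus derives all of it, whatever adjoints, nominals or additional rules it employs. Since the reductions are provably correct in ZFC, there is also a formula $\xi$ such that $\alpha\models\xi$ is equivalent to the continuum hypothesis.

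A preorder validates the G\"odel translation of an intuitionistic formula iff its poset of clusters validates that formula. Hence Theorem \ref{thm:complexity} also shows that Thomason's theorem holds over reflexive and transitive frames.
\end{remark}

\subsection{The Kuznetsov indices of intermediate logics}

The modal ingredient is the following proposition, which is in essence due to Kracht \cite{Kra99}. A proof of the exact form needed here is given in Appendix \ref{app}.

\begin{prop}\label{prop:large}
Let $T$ be a countable set of $\Pi^1_1$ sentences whose smallest model has infinite size $\kappa$. There is a $3$-modal Kripke frame $\F$ of size $\kappa$ such that every Kripke frame for $\Log(\F)$ has size at least $\kappa$.
\end{prop}

\begin{thm}\label{thm:spectrum}
The following are equivalent for every infinite cardinal $\kappa$:
\begin{enumerate}
\item $\kappa$ is the Kuznetsov index of a Kripke complete intermediate logic;
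\item $\kappa$ is the Kuznetsov index of a Kripke complete normal extension of $\mathbf{S4}$;
\item $\kappa$ is the Kuznetsov index of a Kripke complete normal modal logic with at most countably many modalities;
\item $\kappa$ is the least size of a model of some countable set of $\Pi^1_1$ sentences.
\end{enumerate}
\end{thm}
\begin{proof}
Let $L$ be a logic of index $\kappa$ as in item 1, 2 or 3. Let $T$ contain the $\Pi^1_1$ sentences which say that a structure is a frame for $L$. For each $\xi\notin L$, let $T$ also contain a first-order sentence which says that $\xi$ fails at some point under a valuation given by fresh unary predicates. Any model of $T$ is a frame for $L$ refuting every $\xi\notin L$, so it has size at least $\kappa$. The disjoint union of one refuting frame of size at most $\kappa$ for each $\xi\notin L$ expands to a model of $T$ of size at most $\kappa$. This proves item 4.

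Conversely, assume item 4. Let $\F$ be as in Proposition \ref{prop:large}, and put $\Sigma:=\Log(\F)$. The poset $\PP(\F)$ has size $\kappa$, so its intermediate logic $L$ is Kripke complete of index at most $\kappa$. By Proposition \ref{prop:forth}, $\Sigma^\sharp\subseteq L$ and $\bot^*\notin L$. If $G$ is a frame for $L$ which refutes $\bot^*$, then Proposition \ref{prop:back}(1) gives a frame for $\Sigma$ of size at most $|G|$. Hence $|G|\geq\kappa$. This proves item 1.

Now let $L'$ be the modal logic of $\PP(\F)$, which extends $\mathbf{S4}$ and has index at most $\kappa$. It contains the G\"odel translation of $L$ and omits that of $\bot^*$. If a frame for $L'$ refutes the translation of $\bot^*$, then its poset of clusters is a frame for $L$ refuting $\bot^*$, and so has size at least $\kappa$. This proves item 2, and hence item 3.
\end{proof}

The \emph{L\"owenheim number of countable second-order theories} is the least cardinal $\mathfrak l$ such that every satisfiable countable set of second-order sentences has a model of size at most $\mathfrak l$.

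\begin{cor}[Answer to Kuznetsov's question]\label{cor:kuz}
The least cardinal $\kappa$ such that every Kripke complete intermediate logic is complete with respect to its frames of size at most $\kappa$ is $\mathfrak l$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:spectrum}, the cardinal in question is the supremum of the least sizes of models of countable $\Pi^1_1$ theories. This is at most $\mathfrak l$. For the converse, let $T$ be a satisfiable countable second-order theory. Rewrite it as a first-order theory, using unary predicates for a sort of individuals and for a sort of $n$-ary relations for each $n$, together with application predicates. For each $n$, add the $\Pi^1_1$ sentence which says that every $n$-ary relation on the individuals is represented by an element of the corresponding sort. The resulting theory is satisfiable, and the individuals of any of its models form a model of $T$. So its smallest model is at least as large as that of $T$.
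\end{proof}

\begin{example}
A $\Pi^1_1$ theory can say that a unary predicate is infinite and that the universe does not inject into it. So $\aleph_1$ is the index of an intermediate logic, whatever the value of the continuum. Second-order ZFC is a $\Pi^1_1$ theory, so the least inaccessible cardinal, if it exists, is such an index too. If there is a measurable cardinal, then the L\"owenheim number of second-order logic exceeds the least one (cf.\ \cite{Vaa01}), and hence so does the index of some intermediate logic.
\end{example}

\section{Earlier reductions: a comparison}\label{sec:comparison}

\paragraph{Simulations between modal logics.}
Thomason \cite{Tho74} and Kracht and Wolter \cite{KW99} simulate several modalities by one. They replace each point by finitely many points, between which a non-transitive relation can move in both directions. Their simulation preserves many properties, Kripke completeness among them. Here each point is replaced by infinitely many copies, and a modal frame is recovered as a quotient. Theorem \ref{thm:sim} shows that Kripke incompleteness and undecidability pass from a modal logic to its translation. We do not claim that Kripke completeness or decidability do. This is why the proof of Theorem \ref{thm:spectrum} uses the whole logic of $\PP(\F)$.

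\paragraph{Propositional quantifiers.}
Skvortsov \cite{Skv97} and Kremer \cite{Kre97} consider intuitionistic logic with quantifiers ranging over all upsets, and Kremer shows it to be recursively isomorphic to second-order logic. In that language, $\alpha\models\xi$ says that $(\forall\vec p\,\alpha)\to\xi$ is valid, where $\vec p$ lists the variables of $\alpha$. Theorem \ref{thm:complexity} thus shows that one block of quantifiers, in one fixed antecedent, already gives the full complexity.

\paragraph{Ladders.}
The use of a ladder and an antichain to generate an ascending sequence is due to Fine \cite{Fin74}. Its intuitionistic version, with a substitution which moves along the ladder, is due to Shehtman \cite{She77}; a recent exposition is in \cite{BGJ}. Guarding axioms by a formula which can fail only under the intended valuations is familiar from the undecidability proofs in \cite{CZ97}. The additions made here are the coding of several relations by the lengths of the steps in Definition \ref{def:poset}, and the copying modality of Definition \ref{def:uniform}. Together they allow the steps of the sequence to carry arbitrary modal axioms.

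\section{The strength of intuitionistic Kripke semantics: Conclusion}\label{sec:conclusion}

Passing from a modal axiom to a rule and back makes the axiom uniform, and uniform axioms can be expressed with persistent valuations on posets. The two directions of the argument are summarized below.
\[
\begin{array}{ccccc}
\F\text{ validates }\Sigma&\Longrightarrow&(\F,\Id)\text{ validates }\Sigma^\circ&\Longrightarrow&\PP(\F)\text{ validates }\Sigma^\sharp\\[1ex]
\X/{\approx}\text{ validates }\Sigma&\Longleftarrow&\X\text{ validates }\Sigma^\circ&\Longleftarrow&G\text{ validates }\Sigma^\sharp\text{ and refutes }\bot^*
\end{array}
\]
As a result, intermediate logics match arbitrary modal logics both in the complexity of frame consequence and in the infinite sizes of frames which they need. The posets $\PP(\F)$ contain infinite ascending chains. The method therefore says nothing about finite frames, or about frames for the extensions of $\mathbf{Grz}$ and $\mathbf{GL}$.

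\appendix

\section{From $\Pi^1_1$ theories to modal frames}\label{app}

This appendix proves Proposition \ref{prop:large}. Using a well-order to make frames rigid goes back to Thomason and Kracht, and coding assignments by projection functions is in the spirit of Tarski and Givant \cite{TG87}.

We may assume that the vocabulary of $T$ is relational, and we count equality among its relation symbols. Let $M$ be a model of $T$ of size $\kappa$.

\paragraph{A frame with countably many relations.}
Let $B$ be the set of eventually constant sequences $a=(a_0,a_1,\ldots)$ in $M$, so $|B|=\kappa$. Let $\pi_i\colon B\to B$ send $a$ to the constant sequence with value $a_i$. For each $n$-ary symbol $P$, let
\[
I_P:=\{(a,a)\mid(a_0,\ldots,a_{n-1})\in P^M\}.
\]
Let $\prec$ be a strict well-order of $B$. Let $\mathcal A$ be the countable set of relations on $B$ generated from $\Id$, $\prec$, the $I_P$ and the graphs of the $\pi_i$ by the Boolean operations, composition and converse. Write $\mathbf 1:=B\times B$. The set $\mathcal A$ contains
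\[
C_{i_0,\ldots,i_{n-1}}:=\bigcap_{j<n}\pi_{i_j}\cmp\pi_j\cnv\qquad\text{and}\qquad E_n:=C_{0,\ldots,n-1},
\]
where $E_0=\mathbf 1$. The following hold in $\mathcal A$:
\begin{equation}\label{eq:ra}
\pi_i\cnv\cmp\pi_i\subseteq\Id\subseteq\pi_i\cmp\pi_i\cnv,\qquad E_n\cmp\pi_n=\mathbf 1\cmp\pi_0,\qquad I_{=}\ =\ \Id\cap(\pi_0\cmp\pi_1\cnv).
\end{equation}
Let $\F_0$ be the frame on $B$ with one modality $\Diamond_R$ for each $R\in\mathcal A$. Call a frame $\G=(G,(R^{\G})_{R\in\mathcal A})$ a \emph{representation} if $R\mapsto R^{\G}$ preserves identity, composition, converse and the Boolean operations, with $\mathbf 1^{\G}=G\times G$.

\begin{lemma}\label{lem:rep}
Every point-generated Kripke frame $\G$ for $\Log(\F_0)$ is a representation.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:primitive}, applied first to $\F_0$ and then to $\G$, identity, composition and binary union are preserved. Hence so are inclusions. The formulas $p\to\Box_R\Diamond_{R\cnv}p$ show that converse is preserved. So $\mathbf 1^{\G}$ is an equivalence relation containing every $R^{\G}$. As $\G$ is point-generated, $\mathbf 1^{\G}=G\times G$.

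L\"ob's formula for $\succ$ is valid in $\F_0$, so $\succ^{\G}$ and its converse $\prec^{\G}$ are irreflexive. Hence their union $(-\Id)^{\G}$ is irreflexive. For any $R\in\mathcal A$ we have $R\cnv\cmp(-R)\subseteq-\Id$, so $R^{\G}$ and $(-R)^{\G}$ are disjoint. Their union is $\mathbf 1^{\G}$. Thus complements are preserved.
\end{proof}

\begin{lemma}\label{lem:size}
Every point-generated Kripke frame for $\Log(\F_0)$ has size at least $\kappa$.
\end{lemma}
\begin{proof}
Let $\G$ be a representation; we omit the superscript $\G$. By \eqref{eq:ra}, each $\pi_i$ is a total function on $G$. Write $a|n:=(\pi_0(a),\ldots,\pi_{n-1}(a))$. Then $a\,C_{i_0,\ldots,i_{n-1}}\,c$ iff $c|n=(\pi_{i_0}(a),\ldots,\pi_{i_{n-1}}(a))$. In particular, $a\,E_n\,c$ iff $a|n=c|n$.

Let $M_{\G}$ be the range of $\pi_0$. By \eqref{eq:ra},
\begin{equation}\label{eq:extend}
\{\pi_n(c)\mid c|n=a|n\}=M_{\G}\qquad\text{for all }a\in G\text{ and }n\in\omega.
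\end{equation}
By induction on $n$, the tuples $a|n$ are exactly the $n$-tuples from $M_{\G}$. Interpret each $n$-ary symbol $P$ on $M_{\G}$ as $\{a|n\mid a\,I_P\,a\}$. By \eqref{eq:ra}, equality receives its usual meaning.

Consider a sentence $\forall\vec Y\,\Theta$ of $T$, with $\Theta$ first-order. Rename bound variables so that a quantifier of $\Theta$ lying in the scope of exactly $n$ others binds $x_n$. Define a translation $\dagger$ which commutes with the Boolean connectives and satisfies
\begin{align*}
(P\,x_{i_0}\ldots x_{i_{n-1}})^\dagger&:=\Diamond_{C_{i_0,\ldots,i_{n-1}}}\Diamond_{I_P}\top,\\
(Y\,x_{i_0}\ldots x_{i_{n-1}})^\dagger&:=\Diamond_{C_{i_0,\ldots,i_{n-1}}}p_Y,\\
(\exists x_n\,\Psi)^\dagger&:=\Diamond_{E_n}\Psi^\dagger .
\end{align*}
Given a valuation $V$ on $\G$, interpret each $n$-ary variable $Y$ as $\{a|n\mid a\in V(p_Y)\}$. Every interpretation of $\vec Y$ on $M_{\G}$ arises in this way. By induction on the subformulas $\Psi$ of $\Theta$, using \eqref{eq:extend} for the quantifier, $\Psi^\dagger$ is true at $a$ iff $M_{\G}$ satisfies $\Psi$ under the assignment $x_i\mapsto\pi_i(a)$. Hence $\G$ validates $\Theta^\dagger$ iff $M_{\G}$ satisfies $\forall\vec Y\,\Theta$.

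The frame $\F_0$ is a representation with $M_{\F_0}\cong M$. So every $\Theta^\dagger$ belongs to $\Log(\F_0)$. By Lemma \ref{lem:rep}, any point-generated frame $\G$ for $\Log(\F_0)$ is a representation, and therefore $M_{\G}$ is a model of $T$. Thus $|G|\geq|M_{\G}|\geq\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Enumerate $\mathcal A$ as $A_0,A_1,\ldots$. Let $\F$ be the frame on $\omega\times B$ whose relations consist of the pairs
\[
(j,a)\,R_1\,(j+1,a),\qquad (j,a)\,R_2\,(0,c)\ \text{ whenever }a\,A_j\,c,\qquad (j,a)\,R_3\,(0,a).
\]
The set $\{0\}\times B$ is closed under the relations $R_1^j\cmp R_2$, and with these it is a copy of $\F_0$. For a formula $\theta$ in the language of $\F_0$, let $\theta'$ result from replacing each $\Box_{A_j}$ by $\Box_1^j\Box_2$. Then $\Log(\F)$ contains $\Diamond_3\top$, and contains $\Box_3\theta'$ for every $\theta\in\Log(\F_0)$.

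Let $(G',R_1,R_2,R_3)$ be any Kripke frame for $\Log(\F)$, and let $r$ be an $R_3$-successor of one of its points. Let $\G$ be the subframe generated by $r$ in $(G',(R_1^j\cmp R_2)_{j\in\omega})$. Every $\theta\in\Log(\F_0)$ is true at $r$ in $\G$ under every valuation. Since $\Log(\F_0)$ is closed under necessitation, $\G$ validates $\Log(\F_0)$. By Lemma \ref{lem:size}, $|G'|\geq\kappa$.
\end{proof}

\end{document}
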